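\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathbf L}
\newcommand{\CC}{\overline C}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Product Hardy spaces]{Product Hardy spaces associated to operators: short proofs from two $L^2$ inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 42B30, 47A60}
\keywords{Product Hardy spaces, atoms, Journ\'e's lemma, finite propagation speed}

\begin{document}

\begin{abstract}
Chen, Duong, Li, Ward and Yan characterized by atoms the product Hardy space $H^1$ of two operators with Davies--Gaffney estimates, and identified $H^p$ with $L^p$ under generalized Gaussian estimates. We give short proofs of both theorems in their original generality. One weighted inequality replaces the case analysis for atoms and also yields the weak type estimate behind $H^p=L^p$. The covering argument is replaced by an application of the inequalities of Doob and Bessel.
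\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The atoms of product Hardy spaces go back to Chang and R.~Fefferman \cite{CF1,CF2}. Such an atom lives on an open set and is a sum of pieces attached to rectangles, which may overlap heavily. The usual way to estimate an operator on an atom is to estimate the tail of each piece and to sum the tails by the covering lemma of Journ\'e \cite{J}. The earlier work closest to this paper is as follows.

(i) In one parameter, Hofmann, Lu, Mitrea, Mitrea and Yan \cite{HLMMY} obtained the atomic characterization of $H^1_L$ under Davies--Gaffney estimates. Kunstmann and Uhl \cite{KU,U} showed that $H^p_L=L^p$ under generalized Gaussian estimates.

(ii) Chen, Duong, Li, Ward and Yan \cite{CDLWY} proved both results on products of spaces of homogeneous type. Their estimate for atoms quotes Journ\'e's lemma, enlarges the open set twice, and divides the tail in each direction into $3+9$ terms. Their $L^p$ theorem rests on vector-valued versions of the proofs in \cite{U} and \cite{A}.

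(iii) Geometric proofs and many variants of Journ\'e's lemma are collected in \cite{CLMP}. Martikainen \cite{Ma} recently found a sharp two-depth version by random selection.

(iv) Later work on product Hardy spaces includes \cite{HLPW,He,LLWW}. Atoms under Davies--Gaffney estimates were also studied by Deng and Guedjiba, whose paper we know only from the account in \cite{He}.

We reprove the results of \cite{CDLWY}. From outside we use dyadic cubes, finite propagation speed and textbook analysis. We assume no form of Journ\'e's lemma and no theorem on Hardy spaces, tent spaces or $L^p$ bounds for square functions.

($\alpha$) The atomic characterization (Theorem~\ref{thm:atoms}) comes from two inequalities. The first concerns the one-parameter area function $S$: if $L^Nb$ is supported in $E$, then
\[
 \|d(\cdot,E)^{2N}S(L^Nb)\|_2\lesssim\|b\|_2 .
\]
No scale is singled out, so the time integral is never split. As this is an $L^2$ estimate, it can be applied in one variable after the other. The second says that for incomparable dyadic rectangles $R$, with $k$th ancestors $R^{(k)}$, the averages of any $g\in L^2$ satisfy
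\[
 \sum_R\mu(R)\,|\av g_R-\av g_{R^{(k)}}|^2\le16k\|g\|_2^2 .
\]
For $g=\one_\Omega$ this gives a Journ\'e lemma in which both sides of $R$ grow together and $\Omega$ is enlarged only once.

($\beta$) The Calder\'on--Zygmund decomposition and interpolation (Theorem~\ref{thm:CZ}) follow in a few lines, as in \cite{CDLWY}.

($\gamma$) The first inequality does not involve $\|L^Nb\|_2$. It therefore applies unchanged to the bad parts of an $L^{p_0}$ function, and leads to $H^p=L^p$ (Theorem~\ref{thm:Lp}). Beyond the Davies--Gaffney estimates, only the on-diagonal case of the generalized Gaussian estimates is needed.

The simplification lies in these two inequalities and their use. We have not seen them stated elsewhere, but their ingredients are known. Truncating the Fourier transform of a multiplier is the method of Cheeger, Gromov and Taylor \cite{CGT}; see also \cite{Si}. The disjointness of incomparable rectangles with a common side length is standard in proofs of Journ\'e's lemma. Orthogonality is applied to indicator functions, for another purpose, in \cite{Me,LLWW}. Our construction of atoms is that of \cite{CF2,CDLWY} in compact notation. Further credits appear in Section~\ref{sec:Lp}.

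Implicit constants depend only on the constants in the hypotheses and on the parameters $N,K,p,\CC$. A function is \emph{supported} in a set if it vanishes almost everywhere outside it.

\section{Assumptions and main results}

\subsection{Spaces of homogeneous type}

Let $d$ be a quasi-metric on $X$, with $d(x,y)\le A_0(d(x,z)+d(z,y))$. Let $\mu$ be a Borel measure with $\mu(X)=\infty$ such that $V(x,r)=\mu(B(x,r))$ satisfies
\[
 0<V(x,\lambda r)\le C\lambda^nV(x,r)<\infty\qquad(\lambda\ge1).
\]
As usual, balls and distance functions are taken to be measurable. We write $\av g_E$ for the average of $g$ over $E$, and $M$ for the uncentred Hardy--Littlewood maximal operator.

We use Christ's dyadic cubes \cite{Ch}, normalized as in \cite{CDLWY}. The cubes of generation $m\in\mathbb Z$ are disjoint open sets covering almost all of $X$, and each lies in one cube of generation $m-1$. A cube $I$ of generation $m$ has diameter at most $\ell(I)=C2^{-m}$ and contains a ball $B(z_I,c\ell(I))$. Put $\lambda I=B(z_I,\lambda\ell(I))$, and let $I^{(k)}$ be the $k$th ancestor of $I$. A cube carries its generation, and inclusion between cubes refers to ancestry. For $4N>n$ put
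\[
 w_I(x)=\big(1+d(x,z_I)/\ell(I)\big)^{4N}.
\]
Summation over annuli gives
\begin{equation}\label{eq:w}
 \int_Xw_I^{-1}\,d\mu\lesssim\mu(I),\qquad
 \int_{(\lambda I)^c}w_I^{-1}\,d\mu\lesssim\lambda^{n-4N}\mu(I)\quad(\lambda\ge1).
\end{equation}

Now take two such spaces $X_1,X_2$, with exponents $n_1,n_2$ and a common $A_0$. On their product, $\mu$ denotes $\mu_1\times\mu_2$. For a dyadic rectangle $R=I\times J$ put
\[
 \lambda R=\lambda I\times\lambda J,\qquad R^{(k)}=I^{(k)}\times J^{(k)},\qquad w_R=w_I\otimes w_J.
\]
Since $\mu_i(X_i)=\infty$, each dyadic rectangle in a set $\Omega$ of finite measure lies in a maximal one. The maximal ones form the family $m(\Omega)$.

Fix $\CC\ge2A_0$, so that $2^kR\subset\CC R^{(k)}$. Every $E\subset X_1\times X_2$ of finite measure has an open enlargement $E^*$ such that
\begin{equation}\label{eq:star}
 \mu(E^*)\lesssim\mu(E),\qquad \CC R\subset E^*\ \text{ whenever }\av{\one_E}_R>\tfrac12 .
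\end{equation}
Indeed, take the union of the interiors of the sets $2A_0\CC R$ over these $R$. It contains each $\CC R$, because a ball is a neighbourhood of its centre \cite{MS}. On this union $M_1M_2\one_E\gtrsim1$, where $M_i$ is $M$ in the $i$th variable, and $M_1M_2$ is bounded on $L^2$.

\subsection{Heat semigroup estimates and finite propagation speed}

Let $L$ be non-negative and self-adjoint on $L^2(X)$. The spectral theorem gives
\begin{equation}\label{eq:quad}
 \int_0^\infty\|\psi(t\sqrt L)u\|_2^2\,\frac{dt}t
 \le\|u\|_2^2\int_0^\infty|\psi(s)|^2\,\frac{ds}s\qquad\text{if }\psi(0)=0.
\end{equation}

\smallskip
\textbf{(a) Davies--Gaffney estimates.} These require that, for open $U,U'$ and $t>0$,
\begin{equation}\label{DG}\tag{DG}
 \|\one_Ue^{-t^2L}\one_{U'}\|_{2\to2}\le Ce^{-c\,d(U,U')^2/t^2}.
\end{equation}

\textbf{(b) Generalized Gaussian estimates.} For a given $p_0\in[1,2)$, these require that
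\begin{equation}\label{GGE}\tag{GGE}
 \|\one_{B(x,t)}e^{-t^2L}\one_{B(y,t)}\|_{p_0\to p_0'}
 \le CV(x,t)^{1-2/p_0}e^{-c\,d(x,y)^2/t^2}
\end{equation}
for all $x,y,t$. They imply \eqref{DG}: H\"older's inequality and doubling give the same bound with $p_0=2$, and Schur's test sums it over a covering by balls of radius $t$.

\smallskip
\textbf{(c) Finite propagation speed.} Under \eqref{DG} there is $v>0$ such that $\cos(s\sqrt L)u$ is supported in $\{d(\cdot,E)\le v|s|\}$ whenever $u$ is supported in $E$. See \cite{Si} and \cite[Theorem~3.4]{CS}. The proof there treats one pair of functions at a time and applies equally to quasi-metrics; general sets are handled by passing to small open neighbourhoods. By Fourier inversion, for such $u$ and any even Schwartz function $\varphi$,
\begin{equation}\label{FS}\tag{FS}
 \operatorname{supp}\widehat\varphi\subset[-\rho/v,\rho/v]
 \ \Longrightarrow\
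 \varphi(t\sqrt L)u\text{ is supported in }\{d(\cdot,E)\le\rho t\}.
\end{equation}
We fix an even Schwartz function $\Phi\ge0$ with $\Phi(0)=1$ to which this applies with $\rho=1/4$.

\subsection{Main results}

From now on $L_1,L_2$ are non-negative self-adjoint operators on $L^2(X_1),L^2(X_2)$ satisfying \eqref{DG}, and $N>\max\{n_1,n_2\}/4$ is an integer.

For an integer $K\ge1$, put $Q_t=(t^2L)^Ke^{-t^2L}$ and
\[
 S_Kf(x)^2=\int_0^\infty\frac1{V(x,t)}\int_{B(x,t)}|Q_tf(y)|^2\,d\mu(y)\frac{dt}t .
\]
On $X_1\times X_2$ we use the same formula with $t=(t_1,t_2)$ and $Q_t=Q_{t_1}\otimes Q_{t_2}$, where $B(x,t)$, $V(x,t)$ and $dt/t$ are the corresponding products. In both settings we write $S=S_1$ and $d\nu=d\mu\,dt/t$. Doubling gives
\begin{equation}\label{eq:fub}
 \int_{B(y,t)}V(x,t)^{-1}\,d\mu(x)\sim1 .
\end{equation}
By Fubini's theorem and \eqref{eq:quad}, $S_K$ is bounded on $L^2$. Being sublinear, it satisfies
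\begin{equation}\label{eq:sub}
 S_K\Big(\sum u_j\Big)\le\sum S_Ku_j\quad\text{a.e., whenever $\sum u_j$ converges in $L^2$.}
\end{equation}

\begin{definition}
Let $H^2$ be the closure in $L^2$ of the range of $L_1\otimes L_2$. The space $H^p_{L_1,L_2}$ is the completion of $\{f\in H^2:S_Kf\in L^p\}$ in the norm $\|S_Kf\|_p$. Here $K=1$ for $1\le p\le2$, and $K=\lfloor\max\{n_1,n_2\}/4\rfloor+1$ for $2<p<\infty$.
\end{definition}

For $\sigma\in\{0,\dots,N\}^2$ and $R=I\times J$, write $\LL^\sigma=L_1^{\sigma_1}\otimes L_2^{\sigma_2}$ and
\[
 \|b\|_{R,\sigma}=\ell(I)^{2(\sigma_1-N)}\ell(J)^{2(\sigma_2-N)}\|\LL^\sigma b\|_2 .
\]

\begin{definition}
An \emph{atom} is a function $a$, supported in an open set $\Omega$ of finite measure, such that $\|a\|_2\le\mu(\Omega)^{-1/2}$ and $a=\sum_{R\in m(\Omega)}a_R$ in $L^2$. Here $a_R=\LL^{(N,N)}b_R$, and for every $\sigma\in\{0,\dots,N\}^2$:
\begin{itemize}
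\item[(i)] $b_R$ is in the domain of $\LL^\sigma$, and $\LL^\sigma b_R$ is supported in $\CC R$;
\item[(ii)] $\sum_R\|b_R\|_{R,\sigma}^2\le\mu(\Omega)^{-1}$.
\end{itemize}
Let $\mathbb H^1_{at,N}$ consist of the $L^2$-convergent sums $\sum\lambda_ja_j$ of atoms with $\sum|\lambda_j|<\infty$, normed by the infimum of $\sum|\lambda_j|$. Its completion is $H^1_{L_1,L_2,at,N}$.
\end{definition}

The following statements correspond to Theorems 2.9 and 2.11--2.13 of \cite{CDLWY}.

\begin{theorem}\label{thm:atoms}
For every integer $N>\max\{n_1,n_2\}/4$ we have $H^1_{L_1,L_2}=H^1_{L_1,L_2,at,N}$, with equivalent norms.
\end{theorem}

\begin{theorem}\label{thm:CZ}
Let $1<p<2$, and let $f\in H^2$ with $Sf\in L^p$.
\begin{itemize}
\item[(i)] For each $\alpha>0$ there are $g,b\in H^2$ with $f=g+b$ and
\[
 \|Sg\|_2^2\lesssim\alpha^{2-p}\|Sf\|_p^p,\qquad \|Sb\|_1\lesssim\alpha^{1-p}\|Sf\|_p^p .
\]
\item[(ii)] If $T$ is sublinear, bounded on $L^2$ and bounded from $H^1_{L_1,L_2}$ to $L^1$, then $\|Tf\|_p\le C_T\|Sf\|_p$. Thus $T$ is bounded from $H^p_{L_1,L_2}$ to $L^p$.
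\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:Lp}
Suppose that $L_1$ and $L_2$ satisfy \eqref{GGE} for some $p_0\in[1,2)$.
\begin{itemize}
\item[(i)] For $p_0<p<p_0'$ we have $H^p_{L_1,L_2}=L^p(X_1\times X_2)$, with equivalent norms.
\item[(ii)] Every $T$ as in Theorem~\ref{thm:CZ} is bounded on $L^p$ for $p_0<p\le2$.
\end{itemize}
\end{theorem}

\begin{remark}
The arXiv version of \cite{CDLWY} states Theorem~\ref{thm:Lp}(ii) for $p_0<p<p_0'$, but it is false for $p>2$. Take $L_i=-d^2/dx^2$ on $\mathbb R$ and $Tf=\av f_{[0,1]^2}\,h$, where $h\in(L^1\cap L^2)\setminus L^p$. Atoms have $L^1$ norm at most $1$, so $T$ satisfies the hypotheses by Theorem~\ref{thm:atoms}. It does not map $L^p$ into $L^p$.
\end{remark}

\section{Characterization of $H^1_{L_1,L_2}$ by atoms}

To prove Theorem~\ref{thm:atoms} it suffices to identify the two spaces before completion. There are two inclusions, each with a norm bound.

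\medskip
\noindent\textbf{Step 1.} $\mathbb H^1_{at,N}\subset\{f\in H^2:Sf\in L^1\}$.

\smallskip
\noindent\textbf{Step 2.} $\{f\in H^2:Sf\in L^1\}\subset\mathbb H^1_{at,N}$.

\medskip
Each $a_R$ is in the range of $L_1\otimes L_2$, so $\mathbb H^1_{at,N}\subset H^2$. By \eqref{eq:sub}, Step~1 therefore reduces to the next lemma.

\begin{lemma}\label{lem:atom}
Every atom satisfies $\|Sa\|_1\lesssim1$.
\end{lemma}

We first prove the two inequalities of the introduction.

\begin{lemma}\label{lem:tail}
Let $L$ satisfy \eqref{DG} on $X$, and let $K\ge1$. If $b\in D(L^N)$ and $a=L^Nb$ is supported in $E$, then
\[
 \int_X(S_Ka)^2\,d(\cdot,E)^{4N}\,d\mu
 \lesssim\int|Q_ta(y)|^2\big(t+d(y,E)\big)^{4N}\,d\nu(y,t)
 \lesssim\|b\|_2^2 .
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:fub}, since $d(x,E)\le A_0(t+d(y,E))$ for $x\in B(y,t)$.

Let $\varphi_0(s)=s^{2K}e^{-s^2}$. Choose an even $\chi\in C_c^\infty(-1/v,1/v)$ equal to $1$ near $0$, and define $\varphi_j$ for $j\ge1$ by
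\[
 \widehat{\varphi_j}(\xi)=\big(1-\chi(2^{-j}\xi)\big)\widehat{\varphi_0}(\xi).
\]
Every Schwartz seminorm of $\varphi_j$ is $O(2^{-jA})$ for every $A$. By \eqref{FS} for $\varphi_0-\varphi_j$, any $u\in L^2$ supported in $E$ satisfies
\begin{equation}\label{eq:trunc}
 Q_tu=\varphi_j(t\sqrt L)u\quad\text{on }\{d(\cdot,E)>2^jt\}.
\end{equation}
Use this for $u=a$ where $2^jt<d(y,E)\le2^{j+1}t$, $j\ge1$, and use $Q_t=\varphi_0(t\sqrt L)$ where $d(y,E)\le2t$. With $\psi_j(s)=s^{2N}\varphi_j(s)$ we have $t^{2N}\varphi_j(t\sqrt L)a=\psi_j(t\sqrt L)b$, so
\[
 |Q_ta(y)|^2\big(t+d(y,E)\big)^{4N}\le\sum_{j\ge0}2^{4N(j+2)}|\psi_j(t\sqrt L)b(y)|^2 .
\]
Integrate and apply \eqref{eq:quad}. The series converges because $\int_0^\infty|\psi_j(s)|^2\,ds/s=O(2^{-jA})$ for every $A$.
\end{proof}

\begin{lemma}\label{lem:mart}
Let $\mathcal R$ be a family of dyadic rectangles, none contained in another. For $g\in L^2(X_1\times X_2)$ and $k\ge1$,
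\[
 \sum_{R\in\mathcal R}\mu(R)\,|\av g_R-\av g_{R^{(k)}}|^2\le16k\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\EE^i_m$ average over the cubes of generation $m$ in the $i$th variable. Put $\Delta^i_m=\EE^i_m-\EE^i_{m-k}$ and $M_i^du=\sup_m|\EE^i_mu|$. On a rectangle $R$ whose sides have generations $m$ and $l$,
\[
 |\av g_R-\av g_{R^{(k)}}|^2
 =|\EE^2_l\Delta^1_mg+\EE^1_{m-k}\Delta^2_lg|^2
 \le2(M^d_2\Delta^1_mg)^2+2(M^d_1\Delta^2_lg)^2 .
\]
Two intersecting rectangles with the same $m$ share their first side, and so are nested. Hence the members of $\mathcal R$ with a given $m$ are disjoint, as are those with a given $l$. Integrate over $R$ and sum. By Doob's inequality $\|M^d_iu\|_2\le2\|u\|_2$, the total is at most
\[
 8\sum_m\|\Delta^1_mg\|_2^2+8\sum_l\|\Delta^2_lg\|_2^2 .
\]
Each $\Delta^i_mg$ is a sum of $k$ consecutive martingale differences. These are orthogonal, so each of the two sums is at most $k\|g\|_2^2$.
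\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:atom}]
By \eqref{eq:star}, $\int_{\Omega^*}Sa\,d\mu\lesssim\mu(\Omega)^{1/2}\|a\|_2\le1$. It remains to integrate over the complement of $\Omega^*$.

For a cube $I$ put $W_I(y,t)=1+\ell(I)^{-4N}(t+d(y,\CC I))^{4N}$. Then $w_I(x)\lesssim W_I(y,t)$ for $x\in B(y,t)$. In one variable, \eqref{eq:quad} and Lemma~\ref{lem:tail} give
\begin{equation}\label{eq:one}
 \int|Q_tL^Nb|^2W_I\,d\nu\lesssim\|L^Nb\|_2^2+\ell(I)^{-4N}\|b\|_2^2
\end{equation}
whenever $L^Nb$ is supported in $\CC I$. Let $R=I\times J\in m(\Omega)$. Apply \eqref{eq:one} in the first variable to $(1\otimes Q_{t_2}L_2^N)b_R$, and integrate against $W_J\,d\mu_2\,dt_2/t_2$. Then apply it in the second variable to $\LL^{(N,0)}b_R$ and to $b_R$. The support hypotheses hold because $a_R$ and $\LL^{(0,N)}b_R$ are supported in $\CC R$. With \eqref{eq:fub} we get
\[
 \int(Sa_R)^2w_R\,d\mu\lesssim\int|Q_ta_R|^2\,(W_I\otimes W_J)\,d\nu
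 \lesssim\sum_{\sigma\in\{0,N\}^2}\|b_R\|_{R,\sigma}^2 .
\]
The right sides add up to at most $4\mu(\Omega)^{-1}$. By \eqref{eq:sub} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
 \Big(\int_{(\Omega^*)^c}Sa\,d\mu\Big)^2
 \lesssim\frac1{\mu(\Omega)}\sum_{R\in m(\Omega)}\int_{(\Omega^*)^c}w_R^{-1}\,d\mu .
\end{equation}

Let $\mathcal R_k$ consist of those $R\in m(\Omega)$ for which $k$ is the least positive integer with $\av{\one_\Omega}_{R^{(k)}}\le1/2$. These families partition $m(\Omega)$. As $\av{\one_\Omega}_R=1$, Lemma~\ref{lem:mart} gives
\[
 \sum_{R\in\mathcal R_k}\mu(R)\le64k\,\mu(\Omega).
\]
For $R\in\mathcal R_k$ we have $2^{k-1}R\subset\CC R^{(k-1)}\subset\Omega^*$. By \eqref{eq:w}, the integral of $w_R^{-1}$ in \eqref{eq:CS} is therefore $\lesssim2^{-\varepsilon k}\mu(R)$, where $\varepsilon=4N-\max\{n_1,n_2\}>0$. So the right side of \eqref{eq:CS} is $\lesssim\sum_kk2^{-\varepsilon k}\lesssim1$.
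\end{proof}

Step~2 follows from the next proposition, since $\sum_k2^k\mu\{Sf>2^k\}\le2\|Sf\|_1$.

\begin{prop}\label{prop:dec}
Let $f\in H^2$ and $O_k=\{Sf>2^k\}$. Then $f=\sum_{k\in\mathbb Z}f_k$ unconditionally in $L^2$, where $f_k=\lambda_ka_k$ for an atom $a_k$ and $0\le\lambda_k\lesssim2^k\mu(O_k)$. Moreover,
\[
 \Big\|\sum_{k\in Z}f_k\Big\|_2^2\lesssim\sum_{k\in Z}4^k\mu(O_k)\qquad\text{for all }Z\subset\mathbb Z .
\]
\end{prop}

\begin{proof}
Put $\eta_j(s)=s^{2j+2}\Phi(s)$, and for $\sigma\in\{0,\dots,N\}^2$ define weakly
\[
 \pi_\sigma G=\int\big(\eta_{\sigma_1}(t_1\sqrt{L_1})\otimes\eta_{\sigma_2}(t_2\sqrt{L_2})\big)G(\cdot,t)\,\frac{dt}t .
\]
By \eqref{eq:quad} and duality, $\pi_\sigma:L^2(\nu)\to L^2(\mu)$ is bounded. Write $\pi=\pi_{(N,N)}$. Since $f\in H^2$, the spectral theorem gives $f=\pi F$, where $F(y,t)=c\,Q_tf(y)$ for a fixed $c>0$.

The boxes $T(R)=R\times(\ell(I),2\ell(I)]\times(\ell(J),2\ell(J)]$ partition $X_1\times X_2\times(0,\infty)^2$ up to a null set. Put $c_R=\int_{T(R)}|F|^2d\nu$. If $x\in R$ and $(y,t)\in T(R)$, then $y\in B(x,t)$ and $V(x,t)\lesssim\mu(R)$. Hence
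\[
 \sum_R\frac{c_R}{\mu(R)}\one_R\lesssim(Sf)^2 .
\]
In particular, every $R$ with $c_R>0$ belongs to exactly one of the families
\[
 \mathcal B_k=\{R:\av{\one_{O_k}}_R>\tfrac12\ge\av{\one_{O_{k+1}}}_R\}.
\]
Let $F_k$ be the restriction of $F$ to the boxes of $\mathcal B_k$, and put $f_k=\pi F_k$ and $\Omega_k=O_k^*$. At least half of each $R\in\mathcal B_k$ lies in $\Omega_k\setminus O_{k+1}$, so
\begin{equation}\label{eq:Fk}
 \|F_k\|_{L^2(\nu)}^2=\sum_{R\in\mathcal B_k}c_R
 \lesssim\int_{\Omega_k\setminus O_{k+1}}(Sf)^2d\mu\lesssim4^k\mu(\Omega_k).
\end{equation}
The sum $F=\sum F_k$ is orthogonal and $\mu(\Omega_k)\lesssim\mu(O_k)$. This proves the convergence and the last assertion. For $P\in\mathcal B_k$, \eqref{FS} shows that $\pi(F\one_{T(P)})$ is supported in $\CC P\subset\Omega_k$. Thus $f_k$ is supported in $\Omega_k$.

Assign each $P\in\mathcal B_k$ to one $R=I\times J\in m(\Omega_k)$ containing it, and let $F_{k,R}$ be the restriction of $F$ to the boxes assigned to $R$. It is supported where $y\in R$, $t_1\le2\ell(I)$ and $t_2\le2\ell(J)$. Put $b_R=\pi_{(0,0)}(t_1^{2N}t_2^{2N}F_{k,R})$. Then
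\[
 \LL^\sigma b_R=\pi_\sigma\big(t_1^{2(N-\sigma_1)}t_2^{2(N-\sigma_2)}F_{k,R}\big).
\]
This is clear for finitely many boxes, and follows in general because $\LL^\sigma$ is closed. Consequently $f_k=\sum_R\LL^{(N,N)}b_R$, each $\LL^\sigma b_R$ is supported in $\CC R$ by \eqref{FS}, and $\|b_R\|_{R,\sigma}\lesssim\|F_{k,R}\|_{L^2(\nu)}$. By \eqref{eq:Fk},
\[
 \|f_k\|_2^2+\sum_R\|b_R\|_{R,\sigma}^2\lesssim4^k\mu(\Omega_k).
\]
So $f_k$ is $C2^k\mu(\Omega_k)$ times an atom.
\end{proof}

Theorem~\ref{thm:atoms} is proved.

\section{Calder\'on--Zygmund decomposition and interpolation}

\begin{proof}[Proof of Theorem~\ref{thm:CZ}]
Take $g=\sum_{2^k\le\alpha}f_k$ and $b=\sum_{2^k>\alpha}f_k$. Proposition~\ref{prop:dec} and Lemma~\ref{lem:atom} give
\[
 \|g\|_2^2\lesssim\int\min(Sf,\alpha)^2\,d\mu,\qquad
 \|Sb\|_1\lesssim\int_{\{Sf>\alpha\}}Sf\,d\mu ,
\]
which implies (i). For (ii), insert these bounds in
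\[
 \mu\{|Tf|>\alpha\}\le C_T\big(\alpha^{-2}\|g\|_2^2+\alpha^{-1}\|Sb\|_1\big)
\]
and integrate against $\alpha^{p-1}d\alpha$.
\end{proof}

\section{Comparison of $H^p_{L_1,L_2}$ with $L^p$}\label{sec:Lp}

We begin with one operator $L$ on one space $X$, satisfying \eqref{GGE}. Write $q=p_0$ and let $N>n/4$. The injectivity below was observed in \cite{CDLWY}.

\begin{lemma}\label{lem:res}
The operator $L$ is injective. If $u\in L^2$ is supported in a ball $B$ of radius $r$, then
\[
 \|(1+r^2L)^{-N}u\|_2\lesssim\mu(B)^{1/2-1/q}\|u\|_q .
\]
\end{lemma}

\begin{proof}
If $u$ is supported in $B(x,t)$, then \eqref{GGE} with $y=x$ gives
\begin{equation}\label{eq:diag}
 \|e^{-t^2L/2}u\|_2=\langle e^{-t^2L}u,u\rangle^{1/2}\lesssim V(x,t)^{1/2-1/q}\|u\|_q .
\end{equation}
Letting $t\to\infty$, we see that the projection onto $\ker L$ annihilates all functions of bounded support. Hence $\ker L=0$.

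Now let $u$ be supported in $B$. We claim that
\[
 \|e^{-t^2L/2}u\|_2\lesssim(1+r/t)^{n/2}\mu(B)^{1/2-1/q}\|u\|_q\qquad(t>0).
\]
For $t\ge r$ this follows from \eqref{eq:diag}. For $t<r$, take a maximal $t$-separated set $\{x_i\}$ in $B$, and split $u$ into disjointly supported pieces $u_i$ living in $B(x_i,t)$. The volumes $V_i=V(x_i,t)$ satisfy $\sum V_i\lesssim\mu(B)$ and $V_i\gtrsim(t/r)^n\mu(B)$. The claim follows from \eqref{eq:diag} and H\"older's inequality:
\[
 \sum_iV_i^{-1/2}V_i^{1/q'}\|u_i\|_q\lesssim(r/t)^{n/2}\mu(B)^{-1/2}\mu(B)^{1/q'}\|u\|_q .
\]
Finally, insert the claim in $(1+r^2L)^{-N}=\frac1{(N-1)!}\int_0^\infty s^{N-1}e^{-s}e^{-sr^2L}\,ds$. The resulting integral converges since $N>n/4$.
\end{proof}

\begin{prop}\label{prop:Lp}
For $K\ge1$, $q<p<\infty$ and $f\in L^2(X)\cap L^p(X)$, we have $\|S_Kf\|_p\lesssim\|f\|_p$.
\end{prop}

Step~I below follows the scheme of \cite{DM,BK}, with a compactly supported regularization as in \cite{Si,GY} and Kolmogorov's inequality as in \cite{HM}. Lemma~\ref{lem:tail} supplies the whole tail estimate. Step~II is a standard Carleson measure argument; compare \cite{CMS}.

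\begin{proof}
\textbf{Step I: $p\le2$.} By Marcinkiewicz interpolation it suffices to prove weak type $(q,q)$ for $f\in L^2\cap L^q$. Given $\alpha>0$, let $I$ run over the maximal cubes with $\av{|f|^q}_I>\alpha^q$, and let $U$ be their union. Then $\mu(U)\le\alpha^{-q}\|f\|_q^q$, $\av{|f|^q}_I\lesssim\alpha^q$, and $|f|\le\alpha$ a.e.\ outside $U$.

Put $\Psi=1-(1-\Phi)^N$ and $\Theta(s)=s^{-2N}(1-\Phi(s))^N$. Both are $O((1+s^2)^{-N})$, and $\Psi$ is an even Schwartz function with $\widehat\Psi$ compactly supported. Write
\[
 f\one_I=h_I+L^Nb_I,\quad h_I=\Psi(\ell(I)\sqrt L)(f\one_I),\quad
 b_I=\ell(I)^{2N}\Theta(\ell(I)\sqrt L)(f\one_I).
\]
By \eqref{FS}, $h_I$ and hence $L^Nb_I$ are supported in $\kappa I$ for a fixed $\kappa\ge2$. The spectral theorem and Lemma~\ref{lem:res}, with $B=2I$, give
\[
 \|h_I\|_2+\ell(I)^{-2N}\|b_I\|_2\lesssim\alpha\,\mu(I)^{1/2}.
\]
Outside $2A_0\kappa I$ we have $w_I\lesssim\ell(I)^{-4N}d(\cdot,\kappa I)^{4N}$. So the Cauchy--Schwarz inequality, Lemma~\ref{lem:tail} and \eqref{eq:w} yield
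\begin{equation}\label{eq:bad}
 \int_{(2A_0\kappa I)^c}S_K(L^Nb_I)\,d\mu\lesssim\ell(I)^{-2N}\|b_I\|_2\,\mu(I)^{1/2}\lesssim\alpha\,\mu(I).
\end{equation}
For $u\in L^2$, the weak type $(1,1)$ of $M$ and Kolmogorov's inequality give
\[
 \sum_I|\langle h_I,u\rangle|\lesssim\alpha\int_UM(|u|^2)^{1/2}d\mu\lesssim\alpha\,\mu(U)^{1/2}\|u\|_2 .
\]
The same bound for subfamilies shows that $\sum h_I$ converges in $L^2$. Thus $f=g+\sum L^Nb_I$ in $L^2$, where $g=f\one_{U^c}+\sum h_I$ satisfies $\|g\|_2^2\lesssim\alpha^{2-q}\|f\|_q^q$. Discard the balls $2A_0\kappa I$, and use \eqref{eq:sub}, \eqref{eq:bad} and Chebyshev's inequality:
\[
 \mu\{S_Kf>\alpha\}\lesssim\alpha^{-2}\|g\|_2^2+\mu(U)\lesssim\alpha^{-q}\|f\|_q^q .
\]

\textbf{Step II: $p>2$.} Put $c_I=\int_{I\times(\ell(I),2\ell(I)]}|Q_tf|^2d\nu$. For each cube $P$ we claim that
\begin{equation}\label{eq:carl}
 \sum_{I\subset P}c_I=\int_0^{2\ell(P)}\|\one_PQ_tf\|_2^2\,\frac{dt}t\lesssim\int_PM(|f|^2)\,d\mu .
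\end{equation}
Let $u_0$ be the part of $f$ where $d(\cdot,P)\le\ell(P)$. For $i\ge1$, let $u_i$ be the part where $2^{i-1}\ell(P)<d(\cdot,P)\le2^i\ell(P)$. Then $\|u_i\|_2^2\lesssim2^{in}\int_PM(|f|^2)\,d\mu$. For $u_0$ use \eqref{eq:quad}. For $i\ge1$, \eqref{eq:trunc} and $\|\varphi_j\|_\infty\lesssim2^{-jn}$ give
\[
 \|\one_PQ_tu_i\|_2\lesssim\big(2^{-i}t/\ell(P)\big)^n\|u_i\|_2 .
\]
Minkowski's inequality now proves \eqref{eq:carl}.

Let $g\ge0$ have norm one in $L^{(p/2)'}$. Use Fubini's theorem, and then \eqref{eq:carl} on the maximal cubes in $\{Mg>\alpha\}$:
\begin{align*}
 \int(S_Kf)^2g\,d\mu
 &\lesssim\sum_Ic_I\inf_IMg
 \le\int_0^\infty\sum_{I\subset\{Mg>\alpha\}}c_I\,d\alpha\\
 &\lesssim\int M(|f|^2)\,Mg\,d\mu\lesssim\|f\|_p^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
Let $p_0<p<p_0'$ and $K\ge1$. We pass to two parameters by the randomization argument of Marcinkiewicz and Zygmund, which is used for a similar purpose in \cite{He}.

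On $X_i$, $S_Ku(x)$ is the norm in $\mathcal H_i=L^2(d\mu_i\,dt/t)$ of the vector
\[
 \mathcal A_iu(x):(y,t)\mapsto V(x,t)^{-1/2}\one_{B(x,t)}(y)\,Q_tu(y),
\]
which is linear in $u$. Apply Proposition~\ref{prop:Lp} to finite sums $\sum\pm u_j$ with $u_j\in L^2\cap L^p$, and average over the signs. Khintchine's inequality in Hilbert space and monotone convergence give
\[
 \Big\|\Big(\sum_j(S_Ku_j)^2\Big)^{1/2}\Big\|_{L^p(X_1)}
 \lesssim\Big\|\Big(\sum_j|u_j|^2\Big)^{1/2}\Big\|_{L^p(X_1)} .
\]
Let $f\in(L^2\cap L^p)(X_1\times X_2)$. For fixed $x_2$, take $u_j(x_1)$ to be the coordinates of $\mathcal A_2[f(x_1,\cdot)](x_2)$ in an orthonormal basis of $\mathcal H_2$. The two functions inside the norms become $S_Kf(x_1,x_2)$ and $S_K[f(x_1,\cdot)](x_2)$. Integrate $p$th powers in $x_2$ and apply Proposition~\ref{prop:Lp} on $X_2$. This gives $\|S_Kf\|_p\lesssim\|f\|_p$.

By Lemma~\ref{lem:res} both operators are injective. Hence $H^2=L^2$, and $\langle f,g\rangle=c\int Q_tf\,\overline{Q_tg}\,d\nu$ for all $f,g\in L^2$. For $g\in L^2\cap L^{p'}$, \eqref{eq:fub} and the bound just proved, with exponent $p'$, give
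\[
 |\langle f,g\rangle|\lesssim\int S_Kf\,S_Kg\,d\mu\lesssim\|S_Kf\|_p\|g\|_{p'} .
\]
Thus $\{f\in H^2:S_Kf\in L^p\}=L^2\cap L^p$, and $\|S_Kf\|_p\sim\|f\|_p$ on this space. Taking completions proves (i). Part (ii) follows from (i) and Theorem~\ref{thm:CZ}.
\end{proof}

\end{document}
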